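\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\KK}{\mathbb K}
\newcommand{\kb}{\overline k}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ind}{Ind}

\title{Universality of exceptional scattered sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
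Exceptional scattered sequences are tuples of linearized polynomials which define maximum scattered subspaces, and hence MRD codes, over infinitely many extensions of a finite field. Those of order one have recently been classified, and they form only two families. This paper treats arbitrary order. We attach to every sequence a representation of the absolute Galois group of a rational function field. We prove that the representations attached to exceptional $h$-scattered sequences are exactly those satisfying one fixed-point condition on Frobenius elements. For every $q$ and $h$, all of them are realized in a single explicit family of $q$-degree at most $h+1$. As a consequence, every finite group is the monodromy group of an exceptional sequence. This group is an invariant under equivalence, and it is cyclic for the known binomial families.
\end{abstract}

\section{Introduction}

Maximum scattered subspaces and linear maximum rank distance (MRD) codes \cite{Del,Gab} are two descriptions of the same objects. An $\Fq$-subspace $U$ of $V(r,q^n)$ is \emph{$h$-scattered} if it spans $V(r,q^n)$ and meets each $h$-dimensional $\mathbb F_{q^n}$-subspace in $\Fq$-dimension at most $h$. For $h=1$ one simply says \emph{scattered}. If $n\geq h+1$, then $\dim_{\Fq}U\le rn/(h+1)$ \cite{BL,CMPZ}, and $U$ is called \emph{maximum} when equality holds. In that case a basis of $U$ gives the columns of a generator matrix of an MRD code with minimum distance $n-h$; see \cite{She,ZZ}.

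Such subspaces are usually described by linearized polynomials, and it is natural to ask which descriptions remain valid as the field grows. Bartoli and Zhou \cite{BZ} called $f$ \emph{exceptional scattered of index $t$} if $\{(x^{q^t},f(x))\}$ is scattered over infinitely many extensions of $\mathbb F_{q^n}$. There are two classical families, both with $\gcd(s,n)=1$:
\begin{itemize}
\item[(Ps)] the monomials $x^{q^s}$, of index $0$;
\item[(LP)] the binomials $x+\delta x^{q^{2s}}$, of index $s$, with $\mathrm N_{q^n/q}(\delta)\neq1$; see \cite{LP,She}.
\end{itemize}
Ferraguti and Micheli \cite{FM} brought Galois groups into the problem. Recently Bartoli, Giannoni and Zini \cite{BGZ} proved that, up to normalization, there are no other exceptional scattered polynomials.

Bartoli, Marino, Neri and Vicino \cite{BMNV} extended the notion to tuples of polynomials in $m$ variables, called \emph{sequences of order $m$}, which correspond to MRD codes of length $mn$. They also found indecomposable exceptional sequences of order two. Bartoli, Giannoni and Marino \cite{BGM} then showed that the binomials $x_i^{q^I}+\alpha_{i+1}x_{i+1}^{q^J}$, $i\in\mathbb Z/m\mathbb Z$, give such sequences for every $m\geq3$, and they obtained an $h$-scattered family in \cite{BGM2}. Over a fixed field, many further maximum $h$-scattered subspaces come from the probabilistic method of Giannoni and Neri \cite{GN}.

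The exceptional sequences of \cite{BMNV,BGM} are matrix versions of binomials. Together with \cite{BGZ}, this could suggest that exceptionality forces a very special shape in every order. In this paper we show that the opposite is true. We attach to a sequence $\cF$ a module $W(\cF)$ for the absolute Galois group of $\mathbb F_{q^n}(Y_1,\dots,Y_h)$, and we prove the following for all $q$, $h$ and $n\ge h+1$.
\begin{itemize}
\item The modules of exceptional $h$-scattered sequences are \emph{exactly} the finite modules which satisfy one fixed-point condition. Each of them is realized by polynomials of $q$-degree at most $h+1$ (Theorem \ref{main}). For $h=1$ we also give a necessary and sufficient condition for any given sequence to be exceptional (Theorem \ref{criterion}).
\item For \emph{every} $h$-parameter family of separable linearized polynomials there is a sequence which is $h$-scattered over a large extension field precisely when all members of the family defined over that field permute it (Corollary \ref{universal}).
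\item \emph{Every} finite group is the monodromy group of an exceptional sequence, for suitable $n$, and every finite simple group is obtained from indecomposable subspaces (Theorems \ref{groups} and \ref{indec}). The monodromy groups of (Ps), (LP) and the families of \cite{BMNV,BGM} are cyclic.
\end{itemize}
A list of all exceptional sequences would therefore have to account for all finite Galois extensions of a rational function field. In this sense they are universal, in the spirit of Mn\"ev's theorem \cite{Mnev}. Our result describes the Galois modules, and we do not claim that the module determines the sequence. The order of our sequences grows with the module, so the classification in a fixed order $m\geq2$ remains open.

The new ingredient is a family of sequences whose scatteredness is governed by the individual terms of subspace polynomials (Theorem \ref{transfer}). The other tools are classical: Dickson invariants \cite{Dic}, linearization by auxiliary unknowns as in \cite{Hig}, and the description of Galois modules by Frobenius equations \cite{Katz}. Expressing exceptionality through a Frobenius coset follows the theory of exceptional covers \cite{Fried} and, in order one, \cite{FM}.

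\section{Main Results}

Let $q$ be a prime power, $h\geq1$, $d=h+1$ and $n\geq d$. We write $k=\mathbb F_{q^n}$ and $k_\ell=\mathbb F_{q^{n\ell}}$, and $\kb$ for an algebraic closure of $k$. For a vector or matrix $z$, we denote by $z^{(q)}$ its entrywise $q$-th power. Tensor products are over $\Fq$.

We first recall the objects of \cite[Definition 3.1]{BMNV}. For convenience the monomials giving the index are included in the sequence. The ordering of the coordinates will play no role.

\begin{definition}
A \textbf{sequence of order $m$} is a $dm$-tuple
$$\cF=(X_1^{q^{i_1}},\dots,X_m^{q^{i_m}},f_1,\dots,f_{hm})$$
of $q$-linearized polynomials in $k[X_1,\dots,X_m]$. For a perfect field $F\supseteq k$ put
$$U_\cF(F):=\{\cF(x):x\in F^m\}\subseteq F^{dm}.$$
The sequence is \textbf{$h$-scattered over $k_\ell$} if $U_\cF(k_\ell)$ is $h$-scattered. It is \textbf{exceptional} if this holds for infinitely many $\ell$.
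\end{definition}

The map $x\mapsto\cF(x)$ is injective, so $U_\cF(k_\ell)$ is maximum whenever it is $h$-scattered. The next lemma is a form of the usual parity-check criterion; see e.g.\ \cite[Section 2]{GN}.

\begin{lemma}\label{relations}
Let $U$ be an $\Fq$-subspace of a $k_\ell$-space $V$, with $d\dim_{\Fq}U=\dim_{\Fq}V$ and $\dim_{\Fq}U\geq d$. Then $U$ is $h$-scattered if and only if
$$\mu_S:U\otimes S\longrightarrow V,\qquad u\otimes s\longmapsto su,$$
is injective for every $d$-dimensional $\Fq$-subspace $S$ of $k_\ell$.
\end{lemma}
\begin{proof}
A nonzero element of $\ker\mu_S$ can be written as $\sum_{i=1}^d v_i\otimes a_i$, where $v_1,\dots,v_d\in U$ are $\Fq$-independent and the $a_i$ are not all zero. Then the $v_i$ lie in an $h$-dimensional $k_\ell$-subspace. Conversely, if $\Fq$-independent vectors $v_1,\dots,v_d\in U$ satisfy a nontrivial relation $\sum a_iv_i=0$, then $\mu_S$ is not injective for any $S$ containing the $a_i$. Finally, an injective $\mu_S$ is bijective, and then $U$ spans $V$.
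\end{proof}

Let $F\supseteq k$ be perfect and let $S$ be a $d$-dimensional $\Fq$-subspace of $F$. We put
$$R_\cF(F,S):=\ker\big(\mu_S:U_\cF(F)\otimes S\to F^{dm}\big).$$
The space $S$ is the set of roots of a unique polynomial
$$X-g_1X^q-g_2X^{q^2}-\dots-g_dX^{q^d},\qquad g_j=g_j(S)\in F,\quad g_d\neq0.$$
We regard its terms as operators on $F$:
$$\varphi_j(z)=\varphi_j^S(z):=g_jz^{q^j}\quad(1\le j\le d),\qquad \varphi_{-d}:=\varphi_d^{-1}.$$
A direct computation gives, for $1\le j\le h$,
\begin{equation}\label{loop}
\varphi_j\circ\varphi_1^{\,d-j}\circ\varphi_{-d}(z)=y_j(S)\,z,\qquad\text{where } y_j(S):=\frac{g_j\,g_1^{\,q^j+\dots+q^h}}{g_d}.
\end{equation}
Write $y(S)=(y_1(S),\dots,y_h(S))$. For $c\in F^*$ we have $g_j(cS)=c^{1-q^j}g_j(S)$, and hence
\begin{equation}\label{scaling}
\varphi_j^{cS}(cz)=c\,\varphi_j^S(z),\qquad y(cS)=y(S).
\end{equation}

Let $\Omega\subseteq\mathbb A^h$ be the open set where the Moore determinant $D=\det(\lambda_i^{q^j})_{0\le i,j\le h}$ is nonzero, with $\lambda_0=1$. For $\lambda\in\Omega$ put $S_\lambda=\langle1,\lambda_1,\dots,\lambda_h\rangle_{\Fq}$. Every $S$ is a scalar multiple of some $S_\lambda$, so in Lemma \ref{relations} it suffices to test the spaces $S_\lambda$. Cramer's rule, applied to $\lambda_i=\sum_jg_j\lambda_i^{q^j}$, shows that the $g_j(S_\lambda)$ are regular functions on $\Omega$ and that $g_d(S_\lambda)=\pm D^{1-q}$. Thus the $y_j(S_\lambda)$ are regular on all of $\Omega$.

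We can now introduce our family.

\begin{definition}\label{family}
Let $\mathbf t=(t_1,\dots,t_m)\in\{1,\dots,d,-d\}^m$ and let $C=(c_{\nu\rho})$ be an $m\times m$ matrix over $k$. For each $\nu$ put
$$(B_\nu,b_\nu,o_\nu):=\begin{cases}(\{0,\dots,h\},\ d-t_\nu,\ d)&\text{if }t_\nu>0,\\ (\{1,\dots,d\},\ d,\ 0)&\text{if }t_\nu=-d.\end{cases}$$
The sequence $\cF_{\mathbf t,C}$ consists, for $\nu=1,\dots,m$, of the $d$ polynomials
$$X_\nu^{q^b}\quad(b\in B_\nu\setminus\{b_\nu\}),\qquad\qquad X_\nu^{q^{b_\nu}}-\sum_{\rho=1}^mc_{\nu\rho}X_\rho^{q^{o_\rho}}.$$
\end{definition}

Since $h\geq1$, every variable occurs as a monomial. So $\cF_{\mathbf t,C}$ is a sequence of order $m$, and its $q$-degree is at most $d$. For $m=1$ and $t_1=d$ it is $(X^q,\dots,X^{q^h},X-cX^{q^{h+1}})$, which defines the twisted Gabidulin codes \cite{She}. For $h=1$ and $\mathbf t=(1,\dots,1)$ it includes the family of \cite{BGM} with $(I,J)=(1,2)$. The new behaviour comes from mixing different values of $t_\nu$.

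\begin{theorem}\label{transfer}
Let $\cF=\cF_{\mathbf t,C}$. For all $F$ and $S$ as above, $R_\cF(F,S)$ is isomorphic to the $\Fq$-space of solutions $z\in F^m$ of
\begin{equation}\label{system}
z_\nu=\varphi^S_{t_\nu}\Big(\sum_{\rho=1}^mc_{\nu\rho}z_\rho\Big),\qquad\nu=1,\dots,m.
\end{equation}
The isomorphism commutes with every $k$-automorphism of $F$ which preserves $S$.
\end{theorem}
\begin{proof}
For $b\geq0$ define the $\Fq$-linear map
$$P_b:F\otimes S\to F,\qquad x\otimes s\mapsto s\,x^{q^b}.$$
We need two facts. First, if $B$ consists of $d$ consecutive nonnegative integers, then
\begin{equation}\label{moore}
(P_b)_{b\in B}:F\otimes S\to F^d\quad\text{is bijective.}
\end{equation}
Indeed, let $s_0,\dots,s_h$ be a basis of $S$ and $\xi=\sum_ix_i\otimes s_i$. Then $P_b(\xi)^{q^{-b}}=\sum_is_i^{q^{-b}}x_i$, and $(s_i^{q^{-b}})_{b,i}$ is a nonsingular Moore matrix. Second,
\begin{equation}\label{recurrence}
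P_d=\sum_{j=1}^d\varphi_j\circ P_{d-j}.
\end{equation}
Indeed, the right-hand side sends $x\otimes s$ to $\big(\sum_jg_js^{q^j}\big)x^{q^d}=sx^{q^d}$.

Identify $U_\cF(F)\otimes S$ with $(F\otimes S)^m$ by means of $\cF$. By Definition \ref{family}, a tuple $(\xi_1,\dots,\xi_m)$ lies in $R_\cF(F,S)$ if and only if, for every $\nu$,
\begin{equation}\label{kernel}
P_b(\xi_\nu)=0\quad(b\in B_\nu\setminus\{b_\nu\}),\qquad P_{b_\nu}(\xi_\nu)=\sum_\rho c_{\nu\rho}P_{o_\rho}(\xi_\rho).
\end{equation}
Suppose that $\xi_\nu$ satisfies the first group of equations. Then only one summand survives in \eqref{recurrence}. If $t_\nu=j>0$ we get $P_d(\xi_\nu)=\varphi_j(P_{d-j}(\xi_\nu))$, and if $t_\nu=-d$ we get $P_d(\xi_\nu)=\varphi_d(P_0(\xi_\nu))$. In both cases
\begin{equation}\label{gate}
P_{o_\nu}(\xi_\nu)=\varphi_{t_\nu}\big(P_{b_\nu}(\xi_\nu)\big).
\end{equation}
Hence $z_\nu:=P_{o_\nu}(\xi_\nu)$ maps solutions of \eqref{kernel} to solutions of \eqref{system}.

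Conversely, let $z$ solve \eqref{system}. By \eqref{moore} there is a unique $\xi_\nu$ with $P_b(\xi_\nu)=0$ for $b\in B_\nu\setminus\{b_\nu\}$ and $P_{b_\nu}(\xi_\nu)=\sum_\rho c_{\nu\rho}z_\rho$. By \eqref{gate} we have $P_{o_\nu}(\xi_\nu)=z_\nu$. So $(\xi_\nu)$ solves \eqref{kernel} and is the only preimage of $z$. The last assertion holds because the maps $P_b$ commute with such automorphisms.
\end{proof}

By \eqref{loop}, systems of the form \eqref{system} can multiply by arbitrary polynomials in $y(S)$.

\begin{prop}\label{circuit}
Let $A$ be an $N\times N$ matrix over $k[Y_1,\dots,Y_h]$ with entries of degree at most $\delta$. There is a sequence $\cF_A=\cF_{\mathbf t,C}$, of order at most $(h+2)N\binom{\delta+h}{h}$, such that for all $F$ and $S$
\begin{equation}\label{frob}
R_{\cF_A}(F,S)\cong\{z\in F^N:\ z=g_1(S)\,A(y(S))\,z^{(q)}\}.
\end{equation}
The isomorphism commutes with every $k$-automorphism of $F$ which preserves $S$.
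\end{prop}
\begin{proof}
Write $A=\sum_eA_eY^e$, where $Y^e$ runs over all monomials of degree at most $\delta$. For each $e$ take a vector $w_e$ of $N$ unknowns. For $e\neq0$ choose a factorization $Y^e=Y_jY^{e'}$, take further vectors of unknowns $v_{e,0},\dots,v_{e,d-j}$, and impose coordinatewise
$$v_{e,0}=\varphi_{-d}(w_{e'}),\qquad v_{e,i}=\varphi_1(v_{e,i-1})\quad(1\le i\le d-j),\qquad w_e=\varphi_j(v_{e,d-j}).$$
For $e=0$ impose
$$w_0=\varphi_1\Big(\sum_eA_ew_e\Big).$$
Each scalar unknown is the left-hand side of exactly one equation. So this is a system \eqref{system}, with $\mathbf t$ and $C$ independent of $F$ and $S$, and it has at most $(h+2)N$ unknowns for each $e$.

By \eqref{loop}, the equations with $e\neq0$ determine all unknowns from $w_0$ and give $w_e=y(S)^ew_0$. The last equation becomes $w_0=\varphi_1(A(y(S))w_0)$. The maps $z=\sum_eA_ew_e=A(y(S))w_0$ and $w_0=\varphi_1(z)$ are mutually inverse bijections between its solutions and the right-hand side of \eqref{frob}. Now apply Theorem \ref{transfer}.
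\end{proof}

We next attach a Galois module to an arbitrary sequence. Let $K=k(Y_1,\dots,Y_h)$, let $\KK\supseteq\kb$ be an algebraic closure of $K$, and let $\Gamma=\Aut(\KK/K)$ be the absolute Galois group. Let $\Sigma\subseteq\KK$ be the $d$-dimensional $\Fq$-space of roots of
$$X-X^q-\sum_{j=2}^h\frac{Y_j}{Y_1}X^{q^j}-\frac1{Y_1}X^{q^d}.$$
Then $g_1(\Sigma)=1$ and $y_j(\Sigma)=Y_j$ for $1\le j\le h$. Fix a basis $s_0,\dots,s_h$ of $\Sigma$ and put
$$T_i:=s_i/s_0,\qquad T:=(T_1,\dots,T_h),\qquad E:=k(T_1,\dots,T_h),\qquad\Gamma_E:=\Aut(\KK/E).$$
The following lemma is a projective form of Dickson's theorem \cite{Dic}.

\begin{lemma}
The elements $T_1,\dots,T_h$ are algebraically independent over $k$, and $K\subseteq E$. The group $\Gamma_E$ consists of the $\gamma\in\Gamma$ which act on $\Sigma$ as a scalar $\chi(\gamma)\in\Fq^*$. Moreover $\Gamma/\Gamma_E\cong\PGL(d,q)$.
\end{lemma}
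\begin{proof}
Since $\Sigma=s_0S_T$, \eqref{scaling} gives $Y_j=y_j(S_T)\in E$. This proves the first sentence. An element acting on $\Sigma$ as a scalar fixes $T$. Conversely, if $\gamma$ fixes $T$, then $\gamma(s_i)=cs_i$ for all $i$, where $c=\gamma(s_0)/s_0$. Both $c$ and $cT_1$ lie in $S_T$, so $c\in\Fq^*$. Hence $\Gamma/\Gamma_E$ embeds in $\PGL(d,q)$. Finally, each element of $\PGL(d,q)$ defines a $k$-automorphism of $E$ by a projective substitution of $T$. This automorphism maps $S_T$ to a scalar multiple of $S_T$, so it fixes $K$, and it extends to an element of $\Gamma$.
\end{proof}

By a \emph{module} we mean an $\Fq$-space with a continuous linear action. For $\ell\geq1$ let
$$\Delta_\ell:=\{\gamma\in\Gamma_E:\ \gamma(a)=a^{q^{n\ell}}\text{ for all }a\in\kb\}.$$
This set is nonempty because $E/k$ is purely transcendental, and it is stable under conjugation in $\Gamma$.

\begin{definition}
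The \textbf{Galois module} of a sequence $\cF$ is the $\Gamma$-module
$$W(\cF):=R_\cF(\KK,\Sigma)\subseteq U_\cF(\KK)\otimes\Sigma.$$
For any $\Gamma$-module $W$, let $W^\circ$ be the $\Gamma_E$-module $W\otimes\chi^{-1}$. We say that $W$ is \textbf{$\ell$-free} if no element of $\Delta_\ell$ fixes a nonzero vector of $W^\circ$. We call $W$ \textbf{exceptional} if it is finite and $1$-free.
\end{definition}

Writing the elements of $W(\cF)$ as $\sum_i\cF(x_i)\otimes s_i$, we get
\begin{equation}\label{generic}
W(\cF)^\circ\cong\Big\{(x_0,\dots,x_h)\in(\KK^m)^d:\ \sum_{i=0}^hT_i\,\cF(x_i)=0\Big\},
\end{equation}
where $\Gamma_E$ acts on the right-hand side coordinatewise.

\begin{lemma}\label{period}
Let $W$ be a finite $\Gamma$-module and let $\omega$ be the order of the image of $\Gamma_E$ in $\GL(W^\circ)$. If $W$ is $\ell$-free for some $\ell$, then it is exceptional. If $W$ is exceptional, then it is $\ell$-free for every $\ell\equiv1\pmod\omega$.
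\end{lemma}
\begin{proof}
Let $\gamma_1\in\Delta_1$. A vector fixed by $\gamma_1$ is fixed by $\gamma_1^\ell\in\Delta_\ell$, which gives the first claim. If $\ell\equiv1\pmod\omega$ and $\gamma\in\Delta_\ell$, then $\gamma\gamma_1^{1-\ell}$ lies in $\Delta_1$ and acts on $W^\circ$ as $\gamma$ does.
\end{proof}

The next two lemmas relate fixed vectors to rational points.

\begin{lemma}\label{points}
Let $O\subseteq\mathbb A^h$ be a nonempty open set and $Z\subseteq O\times\mathbb A^r$ a closed set containing $O\times\{0\}$, both defined over $k$. Assume that $L:=\{x\in\KK^r:(T,x)\in Z\}$ is finite. For $x\in L$, let $Z_x$ be the closure over $\kb$ of the point $(T,x)$.
\begin{enumerate}
\item The $Z_x$ are the components of $Z$ over $\kb$ which dominate $O$. The component $Z_x$ is defined over $k_\ell$ if and only if an element of $\Delta_\ell$ fixes $x$.
\item If $\ell$ is large enough and an element of $\Delta_\ell$ fixes a nonzero element of $L$, then $Z$ has a $k_\ell$-point outside $O\times\{0\}$.
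\item If $Z\to O$ is \'etale, then the converse of (b) holds for every $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first statement holds because $T$ is a generic point of $O$ and $L$ is finite. If $\gamma\in\Delta_\ell$ fixes $x$, then the ideal of $(T,x)$ over $\kb$ is stable under $a\mapsto a^{q^{n\ell}}$, so $Z_x$ is defined over $k_\ell$. Conversely, if this ideal is stable, then $a\mapsto a^{q^{n\ell}}$ extends to an automorphism of $\kb(T,x)$ fixing $T$ and $x$. Any further extension to $\KK$ lies in $\Delta_\ell$.

(b) Apply the Lang--Weil estimate \cite{LW} to the finitely many absolutely irreducible varieties $Z_x\setminus(O\times\{0\})$ with $x\neq0$.

(c) Here $Z$ is smooth and all its components dominate $O$. A $k_\ell$-point outside $O\times\{0\}$ thus lies on exactly one component $Z_x$, and $x\neq0$. By uniqueness $Z_x$ is defined over $k_\ell$, and (a) applies.
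\end{proof}

\begin{lemma}\label{infinite}
If a system of $q$-linearized polynomials over $k_\ell$ has infinitely many zeros over $\kb$, then it has a nontrivial zero over $k_\ell$.
\end{lemma}
\begin{proof}
Under composition, the univariate $q$-linearized polynomials over $k_\ell$ form a left and right Euclidean ring \cite{Ore}. So invertible row and column operations over this ring make the system diagonal. A diagonal system with infinitely many zeros has a variable which occurs in no equation.
\end{proof}

For a sequence $\cF$ of order $m$ put
$$Z_\cF:=\Big\{(\lambda,x_0,\dots,x_h)\in\Omega\times(\mathbb A^m)^d:\ \sum_{i=0}^h\lambda_i\cF(x_i)=0\Big\}.$$
By Lemma \ref{relations}, $\cF$ is $h$-scattered over $k_\ell$ if and only if all $k_\ell$-points of $Z_\cF$ lie in $\Omega\times\{0\}$. By \eqref{generic}, the fibre of $Z_\cF$ over $T$ is $W(\cF)^\circ$.

\begin{prop}\label{necessary}
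Let $\cF$ be a sequence and let $\ell$ be large enough in terms of $\cF$. If $\cF$ is $h$-scattered over $k_\ell$, then $W(\cF)$ is finite and $\ell$-free.
\end{prop}
\begin{proof}
The fibres of $Z_\cF\to\Omega$ are algebraic groups. If $W(\cF)$ is infinite, then the generic fibre has positive dimension at the origin. By upper semicontinuity of fibre dimension along $\Omega\times\{0\}$, so has every fibre. Since $\Omega(k_\ell)\neq\emptyset$, Lemma \ref{infinite} shows that $\cF$ is not $h$-scattered over $k_\ell$. Hence $W(\cF)$ is finite, and it is $\ell$-free by Lemma \ref{points}(b).
\end{proof}

When $h=1$ this leads to a criterion valid for all sequences.

\begin{theorem}\label{criterion}
Let $h=1$. A sequence $\cF$ is exceptional if and only if it is scattered over $k$ and $W(\cF)$ is exceptional.
\end{theorem}
\begin{proof}
Necessity follows from $Z_\cF(k)\subseteq Z_\cF(k_\ell)$, Proposition \ref{necessary} and Lemma \ref{period}.

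For sufficiency, let $\ell$ be a large prime. By Lemma \ref{points}(a), no curve $Z_x$ with $x\neq0$ is defined over $k$. Since there are finitely many of these curves, none is defined over $k_\ell$ either. So their $k_\ell$-points lie in the finite set where two distinct conjugate curves meet. The components which do not dominate $\Omega$ lie over finitely many values of $\lambda$.

Hence any $k_\ell$-point $(\lambda,x)$ of $Z_\cF$ with $x\neq0$ has $\lambda$ in a finite subset of $\kb$ independent of $\ell$. As $\ell$ is a large prime, $\lambda\in k$. The fibres over $\Omega(k)$ have no nonzero $k$-points, so they are finite by Lemma \ref{infinite}. For large primes $\ell$ they have no nonzero $k_\ell$-points either. Thus $\cF$ is scattered over $k_\ell$.
\end{proof}

We come to our main result.

\begin{theorem}\label{main}
Let $q$ be a prime power, $h\geq1$ and $n\geq h+1$. For every nonzero finite $\Gamma$-module $W$ there is a sequence $\cF=\cF_{\mathbf t,C}$ over $\mathbb F_{q^n}$ such that:
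\begin{enumerate}
\item $W(\cF)\cong W$;
\item $\cF$ is $h$-scattered over $\mathbb F_{q^{n\ell}}$ whenever $W$ is $\ell$-free and, for large $\ell$, only then.
\end{enumerate}
Consequently, a $\Gamma$-module is the Galois module of an exceptional $h$-scattered sequence if and only if it is exceptional. In that case the sequence can be chosen of $q$-degree at most $h+1$.
\end{theorem}
\begin{proof}
We first write $W$ as the solution space of a Frobenius equation, as in \cite[Proposition 4.1.1]{Katz}. Let $\varrho:\Gamma\to\GL(N,q)$ be the representation on $W$. By Hilbert's Theorem 90 there is $\Xi\in\GL(N,\KK)$, with entries separable over $K$, such that $\gamma(\Xi)=\Xi\varrho(\gamma)$ for all $\gamma\in\Gamma$. Since $\varrho(\gamma)^{(q)}=\varrho(\gamma)$, the matrix
$$A:=\Xi\,(\Xi^{(q)})^{-1}$$
is fixed by $\Gamma$, so it has entries in $K$. Replacing $\Xi$ by $\Xi/c$, with $c\in K^*$, replaces $A$ by $c^{q-1}A$. We may therefore assume that $A$ has entries in $k[Y_1,\dots,Y_h]$. A vector $z=\Xi v$ satisfies $z=Az^{(q)}$ if and only if $v=v^{(q)}$. Hence, as $\Gamma$-modules,
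$$W_A:=\{z\in\KK^N:z=Az^{(q)}\}=\Xi\,\Fq^N\cong W.$$
Let $\cF=\cF_A$ be the sequence of Proposition \ref{circuit}. Since $g_1(\Sigma)=1$ and $y(\Sigma)=(Y_1,\dots,Y_h)$, we get $W(\cF)\cong W_A$. This proves (a).

For (b), consider
$$Z:=\{(\lambda,z)\in\Omega\times\mathbb A^N:\ z=g_1(S_\lambda)\,A(y(S_\lambda))\,z^{(q)}\}.$$
Because $A$ is a polynomial matrix, these equations are regular on all of $\Omega$. Their Jacobian with respect to $z$ is the identity, so $Z\to\Omega$ is \'etale. By \eqref{scaling} the fibre over $T$ is $s_0^{-1}W_A$. Since $\gamma(s_0)=\chi(\gamma)s_0$ for $\gamma\in\Gamma_E$, this fibre is isomorphic to $W^\circ$.

If $W$ is $\ell$-free, Lemma \ref{points}(c) shows that $Z$ has no $k_\ell$-point with $z\neq0$. By Proposition \ref{circuit}, $R_\cF(k_\ell,S_\lambda)=0$ for every $\lambda\in\Omega(k_\ell)$. By Lemma \ref{relations}, $\cF$ is $h$-scattered over $k_\ell$. The converse for large $\ell$ is Proposition \ref{necessary}.

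The final statement follows from (a), (b), Proposition \ref{necessary} and Lemma \ref{period}. The zero module is realized by $C=0$, by Theorem \ref{transfer}.
\end{proof}

The theorem has the following consequence, whose statement involves no Galois theory.

\begin{cor}\label{universal}
Let $P(T;X)=\sum_ip_i(T)X^{q^i}$, with $p_i\in k[T_1,\dots,T_h]$ and $p_0\neq0$. There is a sequence $\cF_{\mathbf t,C}$ such that, for all large $\ell$, the following are equivalent:
\begin{enumerate}
\item $\cF_{\mathbf t,C}$ is $h$-scattered over $k_\ell$;
\item $P(\lambda;X)$ permutes $k_\ell$ for every $\lambda\in k_\ell^h$ with $p_0(\lambda)\neq0$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $L\subseteq\KK$ be the $\Gamma_E$-module of roots of $P$. If $L=0$, take $C=0$. Otherwise apply Theorem \ref{main} to $W=\Ind_{\Gamma_E}^\Gamma(L\otimes\chi)$. The character $\chi$ is invariant under conjugation in $\Gamma$, so $W^\circ$ is the direct sum of the conjugates of $L$ under $\Gamma/\Gamma_E$. Since $\Delta_\ell$ is stable under conjugation, $W$ is $\ell$-free if and only if no element of $\Delta_\ell$ fixes a nonzero element of $L$. The hypersurface $P=0$ is \'etale over $\{p_0\neq0\}$. So for large $\ell$ the last condition is equivalent to (b), by Lemma \ref{points}.
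\end{proof}

Exceptionality can always be achieved by a twist that comes from an extension of the constant field. This is a Galois-theoretic form of the auxiliary fields used in \cite{BGMP,GN}. For $\alpha\in\kb^*$, let $R_\alpha$ be the space $\Fq(\alpha)$ on which $\Gamma$ acts through $\mathrm{Gal}(\kb/k)$, with $a\mapsto a^{q^n}$ acting as multiplication by $\alpha$.

\begin{cor}\label{twist}
Let $W$ be any finite $\Gamma$-module. If $[\Fq(\alpha):\Fq]>\dim_{\Fq}W$, then $W\otimes R_\alpha$ is the Galois module of an exceptional $h$-scattered sequence $\cF_{\mathbf t,C}$.
\end{cor}
\begin{proof}
The eigenvalues of $\gamma\in\Delta_1$ on $(W\otimes R_\alpha)^\circ$ are the products $\beta\alpha^{q^i}$, where $\beta$ is an eigenvalue on $W^\circ$. Such a $\beta$ has degree at most $\dim_{\Fq}W$ over $\Fq$, so no product equals $1$. Apply Theorem \ref{main}.
\end{proof}

\begin{ex}
The twist can be made explicit. Let $A$ be any matrix as in Proposition \ref{circuit} and let $Q\in\GL(e,q)$. If all eigenvalues of $Q^{n\ell}$ have degree greater than $N$ over $\Fq$, then $\cF_{A\otimes Q}$ is $h$-scattered over $k_\ell$.

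To see this, take $S\subseteq k_\ell$ and put $M=g_1(S)A(y(S))$ and $\widetilde M=MM^{(q)}\cdots M^{(q^{n\ell-1})}$. Iterating \eqref{frob} gives $z=(\widetilde M\otimes Q^{n\ell})z$. The product $\widetilde M^{(q)}$ is a cyclic rearrangement of $\widetilde M$, so the characteristic polynomial of $\widetilde M$ lies in $\Fq[X]$. Its roots have degree at most $N$ over $\Fq$, and hence $z=0$.
\end{ex}

\begin{remark}
For $h=1$ and $\mathbf t=(1,\dots,1)$, system \eqref{system} with $S=\Sigma$ reads $z=(Cz)^{(q)}$. All its solutions lie in $\kb^m$. So the sequences of \cite{BGM} with $(I,J)=(1,2)$ correspond to the simplest modules, those on which $\Gamma$ acts through $\mathrm{Gal}(\kb/k)$.
\end{remark}

\section{Equivalence issue}

We now show that Galois modules distinguish the subspaces themselves, and we compare our examples with the earlier ones.

\begin{definition}
Let $\Gamma_0:=\Aut(\KK/\kb E)$. The \textbf{monodromy group} $\Mon(\cF)$ of a sequence $\cF$ is the image of $\Gamma_0$ in $\GL(W(\cF)^\circ)$.
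\end{definition}

\begin{theorem}\label{invariant}
Let $\cF$ and $\cG$ be sequences of $q$-degree at most $b$, and let $n\ell>3b$.
\begin{enumerate}
\item If a matrix $M$ over $k_\ell$ maps $U_\cF(k_\ell)$ into $U_\cG(k_\ell)$, then it maps $U_\cF(F)$ into $U_\cG(F)$ for every perfect field $F\supseteq k_\ell$. In particular it induces a $\Gamma_0$-homomorphism $W(\cF)^\circ\to W(\cG)^\circ$.
\item If $U_\cF(k_\ell)$ and $U_\cG(k_\ell)$ are $\Gamma\mathrm L$-equivalent, then $\Mon(\cF)\cong\Mon(\cG)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $X_\nu^{q^{i_\nu}}$ be the monomials of $\cG$ giving the index, and let $f_a$ be its other entries. A vector $(v,w)$ lies in $U_\cG(F)$ if and only if $w_a=f_a(v_1^{q^{-i_1}},v_2^{q^{-i_2}},\dots)$ for all $a$. Raised to the power $q^b$, these conditions become $q$-linearized polynomial equations of $q$-degree at most $2b$. Substituting $M\cF(X)$ gives polynomials of degree at most $q^{3b}<|k_\ell|$ in each variable which vanish at all $k_\ell$-points. They are therefore zero, which proves the first claim. The second follows because $M$ is linear over $\KK$ and is fixed by $\Gamma_0$.

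(b) Suppose that $M\,U_\cF(k_\ell)^\sigma=U_\cG(k_\ell)$, with $M$ invertible and $\sigma\in\Aut(k_\ell)$. We have $U_\cF(k_\ell)^\sigma=U_{\cF^\sigma}(k_\ell)$, where $\sigma$ is applied to the coefficients of $\cF$. Applying (a) to $M$ and $M^{-1}$ gives $\Mon(\cF^\sigma)\cong\Mon(\cG)$. Extend $\sigma$ to an automorphism of $\KK$ fixing $T$. This extension normalizes $\Gamma_0$, and it maps the space \eqref{generic} for $\cF$ onto the one for $\cF^\sigma$. Hence $\Mon(\cF^\sigma)\cong\Mon(\cF)$.
\end{proof}

After a substitution $x\mapsto x^{q^{-t}}$, the polynomials (LP) and the exceptional families of \cite{BMNV,BGM} have the shape considered in the next proposition. So does (Ps), up to equivalence, with $I=0$.

\begin{prop}\label{cyclic}
Let $h=1$ and $U_\cF(\KK)=\{(x,Ax^{(q^I)}+Bx^{(q^J)}):x\in\KK^m\}$, where $I<J$ are integers and $A,B\in\GL(m,k)$. Then $\Mon(\cF)$ is cyclic. Direct sums of such sequences have abelian monodromy groups.
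\end{prop}
\begin{proof}
Put $[i]=T_1^{q^i}-T_1$. By \eqref{generic}, $W(\cF)^\circ$ is isomorphic to the space of solutions of
$$[I]\,Ax^{(q^I)}+[J]\,Bx^{(q^J)}=0.$$
This space is zero if $IJ=0$. Otherwise choose $\eta\in\KK^*$ with $[I]\eta^{q^I}=[J]\eta^{q^J}$. The solutions are the vectors $\eta v$ with $Av^{(q^I)}+Bv^{(q^J)}=0$, and all such $v$ lie in $\kb^m$. Hence $\gamma\in\Gamma_0$ acts as multiplication by $\gamma(\eta)/\eta\in\mathbb F_{q^{J-I}}^*$. The last claim holds because $W(\cF\oplus\cG)=W(\cF)\oplus W(\cG)$.
\end{proof}

By \cite{BGZ}, it follows that every exceptional scattered sequence of order one has a cyclic monodromy group. In arbitrary order there is no restriction at all.

\begin{theorem}\label{groups}
Let $G$ be a finite group, $q$ a prime power and $h\geq1$. There is $n_0$ such that, for every multiple $n\geq h+1$ of $n_0$, some exceptional $h$-scattered sequence $\cF_{\mathbf t,C}$ over $\mathbb F_{q^n}$ has monodromy group $G$. For every $n\geq h+1$ there is one whose monodromy group has $G$ as a quotient.
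\end{theorem}
\begin{proof}
The fields $\kb K\subseteq\kb E$ do not depend on $n$. By Harbater's theorem \cite{Har}, every finite group is a Galois group over $\kb(Y_1)$. Choose such an extension with group $G$. After a M\"obius transformation, it is unramified at infinity.

Translating $Y_1$, we obtain infinitely many $G$-extensions $M_1,M_2,\dots$ of $\kb(Y_1)$ with pairwise disjoint branch loci. The projective line has no nontrivial connected unramified covers, so any two of them intersect in $\kb(Y_1)$. Adjoining the independent variables $Y_2,\dots,Y_h$, we get $G$-extensions $M_iK$ of $\kb K$, any two of which intersect in $\kb K$. The Galois extension $\kb E/\kb K$ has only finitely many intermediate fields. Hence $M_iK\cap\kb E=\kb K$ for some $i$.

This $M_i$ and its $G$-action are defined over some field $\mathbb F_{q^{n_0}}$. For $n_0\mid n$ we thus get a homomorphism $\Gamma\to G$ which is surjective on $\Gamma_0$. Apply Corollary \ref{twist} to $W=\Sigma\otimes\Fq[G]$. The group $\Gamma_0$ acts trivially on $\Sigma^\circ$ and on $R_\alpha$. So, as a $\Gamma_0$-module, $(W\otimes R_\alpha)^\circ$ is a sum of copies of $\Fq[G]$, and the monodromy group is $G$.

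For arbitrary $n$, construct $W$ over $\mathbb F_{q^{nn_0}}$, induce it to $\Gamma$, and then apply Corollary \ref{twist}. The resulting sequence $\cF$ has $\Fq[G]$ as a $\Gamma_0$-summand of $W(\cF)^\circ$, so $G$ is a quotient of $\Mon(\cF)$.
\end{proof}

Finally we consider indecomposability in the sense of \cite{BMNV,BGM}. A \emph{factor} of a spanning $\Fq$-subspace $U$ of a $k_\ell$-space $V$ is a subspace $\varepsilon U\subseteq\varepsilon V$, where $\varepsilon\neq0$ is a $k_\ell$-linear idempotent with $\varepsilon U\subseteq U$. The subspace $U$ is \emph{indecomposable} if it is its own only factor.

\begin{theorem}\label{indec}
Let $G$ be a finite simple group and let $\cF$ be the sequence with $\Mon(\cF)\cong G$ constructed in Theorem \ref{groups}. There is an idempotent matrix $\varepsilon$ over $\kb$ such that, for infinitely many $\ell$,
$$U'_\ell:=\{\varepsilon\cF(x):x\in k_\ell^m\}$$
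is an indecomposable maximum $h$-scattered subspace of $\varepsilon k_\ell^{dm}$.

Moreover, let $\cG$ be a sequence such that $G$ is not a quotient of $\Mon(\cG)$. Then, for all large such $\ell$, $U'_\ell$ is not $\Gamma\mathrm L$-equivalent to any factor of $U_\cG(k_\ell)$.
\end{theorem}
\begin{proof}
Let $\omega$ be as in Lemma \ref{period} for $W(\cF)$. Let $\mathcal N$ be the set of $\ell\equiv1\pmod\omega$ with $n\ell>3d^2$. By Theorem \ref{main}, $\cF$ is $h$-scattered over $k_\ell$ for every $\ell\in\mathcal N$.

Consider pairs $(\ell_0,\varepsilon)$, where $\ell_0\in\mathcal N$ and $\varepsilon$ is an idempotent over $k_{\ell_0}$ preserving $U_\cF(k_{\ell_0})$. By Theorem \ref{invariant}(a), $\varepsilon$ acts on the $\Gamma_0$-module $W(\cF)^\circ$. Among the pairs for which $G$ acts nontrivially on $\varepsilon W(\cF)^\circ$, choose one with $\varepsilon$ of minimal rank. Such pairs exist, since we may take the identity. As $G$ is simple, its action on $\varepsilon W(\cF)^\circ$ is faithful.

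Let $\ell$ be one of the infinitely many multiples of $\ell_0$ in $\mathcal N$. By Theorem \ref{invariant}(a), $\varepsilon$ preserves $U_\cF(k_\ell)$. Each bijection $\mu_S$ commutes with $\varepsilon$, so it restricts to a bijection $U'_\ell\otimes S\to\varepsilon k_\ell^{dm}$. In particular $\dim_{\Fq}U'_\ell\geq n\ell/d\geq d$. By Lemma \ref{relations}, $U'_\ell$ is maximum $h$-scattered.

If $U'_\ell$ were decomposable, then $\varepsilon$ would be a sum $\varepsilon_1+\varepsilon_2$ of idempotents of smaller rank preserving $U_\cF(k_\ell)$. The group $G$ would act nontrivially on one of the modules $\varepsilon_iW(\cF)^\circ$, against the choice of $\varepsilon$.

Suppose finally that $U'_\ell$ is equivalent to a factor of $U_\cG(k_\ell)$. Replacing $\cG$ by some $\cG^\sigma$, which has the same $q$-degree and an isomorphic monodromy group, we may assume that the equivalence is linear. Then $\varepsilon=M'M$, where $M$ maps $U_\cF(k_\ell)$ into $U_\cG(k_\ell)$ and $M'$ maps $U_\cG(k_\ell)$ into $U_\cF(k_\ell)$. For large $\ell$, Theorem \ref{invariant}(a) shows that $M$ embeds $\varepsilon W(\cF)^\circ$ in $W(\cG)^\circ$ as a $\Gamma_0$-module. So $G$ is a quotient of $\Mon(\cG)$, a contradiction.
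\end{proof}

For $h=1$ and $G$ nonabelian simple, Proposition \ref{cyclic} allows us to take for $\cG$ any direct sum of sequences of type (Ps), (LP), or from the families of \cite{BMNV,BGM}. Thus every nonabelian finite simple group gives indecomposable exceptional scattered subspaces which do not arise from these families.

\end{document}
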